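\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\rH}{\widetilde H}
\newcommand{\hO}{\widehat\Omega}

\begin{document}

\title[Quermassintegrals without convexity]
{Monotonicity of quermassintegrals without convexity and Topping's inequality in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the curvature integrals of an arbitrary smooth bounded domain in $\R^{n+1}$ dominate those of every convex body that the domain contains, or merely spans in a homological sense. This extends Topping's sharp mean width inequality for surfaces in $\R^3$ to all dimensions and all orders of curvature.
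\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}
Throughout the paper $n\geq2$, $1\leq k\leq n-1$ and $p=n-k$. By a domain we mean a nonempty bounded open set $\Omega\subset\R^{n+1}$ with smooth boundary; it need not be connected. The principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$ of $\partial\Omega$ are signed so that they are positive for a ball. Let $\s_j$ be the $j$-th elementary symmetric function, let $\Gamma_k=\{\s_1>0,\dots,\s_k>0\}$ be the G{\aa}rding cone, and put
\[
\s_k^+=\begin{cases}\s_k&\text{on }\Gamma_k,\\0&\text{elsewhere,}\end{cases}
\qquad\qquad
\I_k(\Omega)=\int_{\partial\Omega}\s_k^+(\kappa)\,d\mu .
\]
Thus $\I_k(\Omega)\leq\int_{\partial\Omega}|\s_k|\,d\mu$, and $\I_1$ is the integral of the positive part of the mean curvature $H=\s_1$. If $\Omega$ is $k$-convex, meaning that $\kappa\in\bar\Gamma_k$ everywhere, then $\I_k(\Omega)=\int_{\partial\Omega}\s_k\,d\mu$.

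For a closed convex set $K$ we write $\C_k(K,\cdot)$ for the curvature measure which equals $\s_k\,d\mu$ when $\partial K$ is a smooth hypersurface; see \eqref{steiner}. For compact $K$ its total mass is denoted by $\A_k(K)$. Up to a constant factor, $\A_k$ is a quermassintegral.

We compare $\I_k(\Omega)$ with the curvature that a convex set can carry in $\Omega$, and more generally in the following hull of $\Omega$. Here $\rH_*$ is reduced singular homology with coefficients in any fixed field.

\begin{defin}
\label{def1}
Let $L$ be a $p$-dimensional affine subspace and let $D\subset L$ be compact, with relative boundary $\partial D$. We say that $\Omega$ \emph{spans} $D$ if there is a relatively open set $O'\subset L$ with $\partial D\subset O'\subset\Omega$ such that the map $\rH_{p-1}(O')\to\rH_{p-1}(\Omega)$ induced by inclusion is zero. The union of all sets spanned by $\Omega$ is denoted by $\hO$.
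\end{defin}

The set $\hO$ lies between $\Omega$ and its convex hull. It is open, because $O'$ can be taken relatively compact in $\Omega$, and then small translates of $D$ are spanned as well.

\begin{theorem}
\label{thm1}
For every domain $\Omega\subset\R^{n+1}$ and every nonempty closed convex set $K\subset\R^{n+1}$,
\begin{equation}
\label{main}
\C_k(K,\hO)\leq\I_k(\Omega).
\end{equation}
\end{theorem}

The first consequence is that quermassintegrals are monotone under inclusion as soon as the inner set is convex.

\begin{corollary}
\label{cor1}
If $K\subset\bar\Omega$ is nonempty, compact and convex, then
\[
\A_k(K)\leq\I_k(\Omega),
\]
and the two sides agree exactly when $K=\bar\Omega$.
\end{corollary}

The second consequence is a family of inequalities of Topping type.

\begin{corollary}
\label{cor2}
Suppose that $\rH_{p-1}(\Omega)=0$.
\begin{enumerate}
\item If $D$ is a compact subset of a $p$-dimensional affine subspace and $\partial D\subset\bar\Omega$, then
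\[
|\mathbb S^k|\,\mathcal H^{p}(D)\leq\I_k(\Omega).
\]
\item If $K$ is a convex polytope whose $(p-1)$-dimensional faces lie in $\bar\Omega$, then $\A_k(K)\leq\I_k(\Omega)$.
\item If $k=n-1$, so that the hypothesis says that $\Omega$ is connected, then
\[
\frac n2\,|\mathbb S^n|\,w(\Omega)\leq\I_{n-1}(\Omega),
\]
where $w(\Omega)$ is the mean width of the convex hull of $\Omega$.
\end{enumerate}
The constants are optimal, and all three statements fail without the homological hypothesis.
\end{corollary}

For example, if a simply connected domain in $\R^4$ contains a planar Jordan curve enclosing area $a$, then its boundary has $\int|H|\,d\mu\geq2\pi a$, whether or not the domain contains the planar disc.

\subsection{Background and motivations}
A closed hypersurface surrounding a convex body has at least the area of that body, and at least its total absolute Gauss curvature. These classical facts correspond to $k=0$ and $k=n$, and they put no condition on the outer hypersurface. For the intermediate orders, the classical monotonicity theorem requires both sets to be convex \cite{Sch}. Its proof by Crofton's formula breaks down otherwise, since plane sections of a nonconvex domain can have negative Euler characteristic. The problem treated here is whether the convexity of the outer set is needed.

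Most work on quermassintegrals of nonconvex domains concerns comparison with balls. Guan and Li \cite{GL} proved the Alexandrov--Fenchel inequalities for star-shaped $k$-convex domains. Chang and Wang \cite{CW} obtained them with nonsharp constants for $(k+1)$-convex domains. Inequalities of this kind do not give Corollary \ref{cor1}, even in their sharp form: for a thin neighbourhood of a $p$-dimensional convex set $K$ their lower bounds tend to zero, while $\A_k(K)>0$.

The closest result to ours is due to Topping \cite{Top}. In proving his conjecture on the diameter of embedded surfaces in $\R^3$, he bounded the mean width of a closed connected surface sharply by its total absolute mean curvature. His proof fills the holes in plane sections by passing to a mean-convex hull. Miura \cite{Miu} extended the estimate to immersed surfaces. The sharp Minkowski inequality for embedded surfaces in $\R^3$ has since been established in \cite{FM,LL1,LW}, and Li and Li \cite{LL2} have studied the Minkowski inequality for $(n-1)$-convex hypersurfaces.

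For $n=2$, part (3) of Corollary \ref{cor2} is Topping's mean width inequality, and part (1) is the extrinsic form of his diameter bound. Our contribution lies mainly in the range $1\leq k\leq n-2$, which includes the total mean curvature in every dimension $n\geq3$. To our knowledge, neither corollary was known there for general domains. We do not treat the sharp Minkowski inequality between $\int|H|\,d\mu$ and area for $n\geq3$, which is a different problem.

Our method draws on several earlier ideas. Trudinger \cite{Tr90} derived a priori bounds for the prescribed $\s_{k+1}$-curvature equation from inequalities between the integral of the curvature over a subdomain and the integral of $\s_k$ over its boundary, and he examined their necessity. Proposition \ref{prop5} below is an inequality of this type, with no curvature condition on $\partial\Omega$ and with $\hO$ in place of $\Omega$. The use of obstacle problems for quermassintegrals also goes back to him \cite{Tr94}. Our auxiliary function is modelled on the relative extremal function of Bedford and Taylor \cite{BT}, with a bounded penalization as in Lewy and Stampacchia \cite{LS}. The use of Morse theory follows Andreotti and Frankel \cite{AF}.

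\subsection{Outline}
Section \ref{sec2} contains the standard facts that we need. In Section \ref{sec3} we prove a monotonicity formula for graphs, and we construct a graph whose $\s_{k+1}$-curvature has integral at most $\I_k(\Omega)/(k+1)$, up to a small error. Section \ref{sec4} shows that this graph can be made arbitrarily deep over $\Omega$, and then over compact subsets of $\hO$. Theorem \ref{thm1} and its corollaries are deduced in Section \ref{sec5}.

\section{Preliminary}
\label{sec2}

\subsection{Elementary symmetric functions}
We apply $\s_m$ and the condition of lying in $\Gamma_m$ to matrices through their eigenvalues. For a symmetric matrix $A$ and a unit vector $e$, let $A|e^\perp$ be the restriction of the quadratic form $A$ to $e^\perp$. The Newton tensor of a square matrix $J$ is
\[
T_k(J)=\sum_{l=0}^k(-1)^l\s_{k-l}(J)J^l .
\]
It satisfies $d\s_{k+1}(J)=\operatorname{tr}(T_k(J)\,dJ)$. The next lemma is standard; see \cite{CNS3}.

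\begin{lemma}
\label{lem-alg}
Let $A,A'$ be symmetric matrices and let $e$ be a unit vector.
\begin{enumerate}
\item The symmetric matrices in $\Gamma_m$ form an open convex cone, on whose boundary $\s_m$ vanishes. In particular $\s_m^+$ is continuous.
\item If $A\in\Gamma_m$ and $A'\geq A$, then $A'\in\Gamma_m$ and $\s_m(A')\geq\s_m(A)$.
\item $\langle T_k(A)e,e\rangle=\s_k(A|e^\perp)$.
\item If $A\in\Gamma_{k+1}$, then $A|e^\perp\in\Gamma_k$. The same holds for the closed cones.
\item If $A\in\Gamma_m$, then $A$ has at least $m$ positive eigenvalues.
\end{enumerate}
\end{lemma}

\subsection{Graphs in $\R^{n+2}$}
For a smooth function $u$ on an open subset of $\R^{n+1}$, set
\[
W=\sqrt{1+|Du|^2},\qquad \xi=\frac{Du}{W},\qquad a=\frac1W\,(I-\xi\otimes\xi).
\]
Then $a^{-1}=W(I+Du\otimes Du)$ and
\begin{equation}
\label{similar}
D\xi=a\,D^2u=a^{1/2}Aa^{-1/2},\qquad A:=a^{1/2}D^2u\,a^{1/2}.
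\end{equation}
The eigenvalues of $A$ are the principal curvatures $\kappa[u]\in\R^{n+1}$ of the graph. We write
\[
S[u]=\s_{k+1}(\kappa[u])=\s_{k+1}(D\xi),
\]
and call $u$ \emph{admissible} if $\kappa[u]\in\Gamma_{k+1}$ everywhere. The Hessian of an admissible function has at least $k+1$ positive eigenvalues at each point, so such a function has no local maximum.

The Newton tensor of a Jacobian matrix is divergence free \cite{Rei1}. That is, for every smooth vector field $\zeta$,
\begin{equation}
\label{divfree}
\operatorname{tr}\big(T_k(D\xi)D\zeta\big)=\operatorname{div}\big(T_k(D\xi)\zeta\big).
\end{equation}

Let $d$ be the signed distance to the boundary of a domain, positive outside. Where $d$ is smooth, its level sets have principal curvatures $\kappa_i^d=\kappa_i/(1+d\kappa_i)$. If $u=g(d)$ and $s=g'/\sqrt{1+g'^2}$, then $\xi=s(d)Dd$. Hence
\begin{equation}
\label{radial}
\kappa[u]=(s',s\kappa^d),\qquad S[u]=s's^k\s_k(\kappa^d)+s^{k+1}\s_{k+1}(\kappa^d).
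\end{equation}

We use the following existence theorem. For right hand sides depending only on $x$ it is due to Caffarelli, Nirenberg and Spruck \cite{CNS5}. The form below is contained in the existence results of Sheng, Urbas and Wang \cite{SUW}, combined with interior Schauder theory.

\begin{theorem}
\label{thm-exist}
Let $B\subset\R^{n+1}$ be an open ball, and let $\Psi(x,z)$ be a smooth positive function on $\bar B\times\R$ with $\Psi_z\geq0$. Suppose that there is an admissible $\underline u\in C^\infty(\bar B)$ with $S[\underline u]\geq\Psi(x,\underline u)$ in $B$ and $\underline u=0$ on $\partial B$. Then the problem
\[
S[u]=\Psi(x,u)\ \text{ in }B,\qquad u=0\ \text{ on }\partial B
\]
has an admissible solution $u\in C^\infty(B)\cap C^{0,1}(\bar B)$.
\end{theorem}

\subsection{Convex sets in $\R^{n+1}$}
Let $K$ be nonempty, closed and convex, with distance function $d_K$ and nearest point projection $\pi_K$. Its curvature measures are defined by the local Steiner formula
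\begin{equation}
\label{steiner}
\big|\{x:\ 0<d_K(x)\leq t,\ \pi_K(x)\in E\}\big|=\sum_{j=0}^n\frac{t^{j+1}}{j+1}\,\C_j(K,E).
\end{equation}
We recall their basic properties from \cite[Chapter 4]{Sch}. They are concentrated on $K$ and are determined locally by $K$. On compact convex sets they are weakly continuous in the Hausdorff metric. If $L$ is a $p$-dimensional affine subspace, then
\begin{equation}
\label{flat}
\C_k(L,E)=|\mathbb S^k|\,\mathcal H^p(E\cap L).
\end{equation}
If $K$ is a polytope, then $\C_k(K,\cdot)$ is concentrated on the union of the $p$-dimensional faces. Finally, $\A_{n-1}(K)=\frac n2|\mathbb S^n|\,w(K)$.

\subsection{Unions of open sets}
\begin{lemma}
\label{lem-mv}
Let $V_i'\subset V_i$, $0\leq i\leq j$, be open sets with $\bigcap_iV_i'\neq\emptyset$. Assume that $\rH_q(\bigcap_{i\in I}V_i)=0$ for all $q\geq p$ and all nonempty $I\subset\{0,\dots,j\}$.
\begin{enumerate}
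\item $\rH_q(\bigcup_iV_i)=0$ for all $q\geq p+j$.
\item If the map $\rH_{p-1}(\bigcap_iV_i')\to\rH_{p-1}(\bigcap_iV_i)$ is zero, then so is the map $\rH_{p+j-1}(\bigcup_iV_i')\to\rH_{p+j-1}(\bigcup_iV_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $j\geq1$ and $X=V_0\cup\dots\cup V_{j-1}$. For $q\geq p+j-1$, both $\rH_q(X)$ and $\rH_q(V_j)$ vanish. For these $q$ the Mayer--Vietoris map
\[
\rH_q(X\cup V_j)\longrightarrow\rH_{q-1}(X\cap V_j)
\]
is therefore injective. The set $X\cap V_j$ is the union of the $j$ sets $V_i\cap V_j$, $i<j$. The induction hypothesis applies to these sets and their subsets $V_i'\cap V_j'$. This gives (1) at once, and it gives (2) by the naturality of the Mayer--Vietoris map.
\end{proof}

\section{Curvature equation and monotonicity formula}
\label{sec3}
Comparison formulas of the following kind belong to the potential theory of curvature equations; compare \cite{DWZ}. The segment joining two admissible functions need not consist of admissible functions, so we give the proof.

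\begin{lemma}
\label{lem-mono}
Let $G$ be a domain, and let $u,v\in C^\infty(\bar G)$ satisfy $\kappa[u],\kappa[v]\in\bar\Gamma_{k+1}$. If $u\leq v$ in $G$ and $u=v$ on $\partial G$, then
\[
\int_GS[v]\,dx\leq\int_GS[u]\,dx .
\]
\end{lemma}

\begin{proof}
Let $u_t=(1-t)v+tu$, and let $W_t,\xi_t,a_t,A_t$ be the associated quantities. Let $\nu$ be the outer normal of $G$. On $\partial G$ we have $D(u-v)=\beta\nu$ with $\beta\geq0$, and so $\partial_t\xi_t=\beta a_t\nu$. By \eqref{divfree}, \eqref{similar} and Lemma \ref{lem-alg}(3),
\begin{equation}
\label{derivative}
\begin{aligned}
\frac d{dt}\int_GS[u_t]\,dx
&=\int_{\partial G}\beta\,\langle T_k(D\xi_t)a_t\nu,\nu\rangle\,d\mu\\
&=\int_{\partial G}\beta\,|a_t^{1/2}\nu|^2\,\s_k(A_t|e_t^\perp)\,d\mu ,
\end{aligned}
\end{equation}
where $e_t=a_t^{1/2}\nu/|a_t^{1/2}\nu|$.

Fix a point of $\partial G$. The map $z\mapsto y=a_t^{1/2}z$ takes $e_t^\perp$ onto $\nu^\perp$, and
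\[
\langle A_tz,z\rangle=D^2u_t(y,y),\qquad |z|^2=W_t\big(|y|^2+\langle Du_t,y\rangle^2\big).
\]
The quadratic form $\gamma(y)=|y|^2+\langle Du_t,y\rangle^2$ on $\nu^\perp$ does not depend on $t$, because $u=v$ on $\partial G$. Let $P_t$ be the matrix of $D^2u_t|_{\nu^\perp}$ in a fixed $\gamma$-orthonormal basis. Then $A_t|e_t^\perp$ has the same eigenvalues as $P_t/W_t$.

By Lemma \ref{lem-alg}(4), $P_0$ and $P_1$ lie in $\bar\Gamma_k$. Hence so does $P_t=(1-t)P_0+tP_1$ for $0\leq t\leq1$. The right hand side of \eqref{derivative} is therefore nonnegative.
\end{proof}

\subsection{A penalized equation}
From now on we fix $\Omega$ and write $d$ for the signed distance to $\partial\Omega$. We also fix a ball $B=B_R(0)$ such that $\{d\leq1\}\subset B_{R-1}(0)$.

Let $\delta\in(0,1)$ be so small that $d$ is smooth on $\{|d|\leq2\delta\}$. On the collar $N_\delta=\{0\leq d\leq\delta\}$ we have $|\s_{k+1}(\kappa^d)|\leq C_0$, with $C_0$ independent of $\delta$. Consider the continuous function
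\[
g_\delta=\frac1\delta\Big(\frac d\delta\Big)^k\s_k^+(\kappa^d)+C_0\qquad\text{on }N_\delta .
\]
Integrating along the normals of $\partial\Omega$ gives $\int_{N_\delta}g_\delta\,dx\to\I_k(\Omega)/(k+1)$ as $\delta\to0$. We can therefore choose smooth functions $f_\delta\geq0$, supported in $B_{R-1}(0)$, such that
\begin{equation}
\label{fdelta}
f_\delta\geq g_\delta\ \text{ on }N_\delta,\qquad
\lim_{\delta\to0}\int_Bf_\delta\,dx=\frac{\I_k(\Omega)}{k+1}.
\end{equation}

Let $\chi$ be a smooth nondecreasing function with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. For $T>0$ and $\e>0$ we study the problem
\begin{equation}
\label{pen}
\left\{\begin{aligned}
S[u]&=f_\delta(x)\,\chi(u+T)+\e&&\text{in }B,\\
u&=0&&\text{on }\partial B.
\end{aligned}\right.
\end{equation}

\begin{lemma}
\label{lem-sol}
For every $T>0$ and all sufficiently small $\e>0$, problem \eqref{pen} has an admissible solution $u\in C^\infty(B)\cap C^{0,1}(\bar B)$. It satisfies $u\leq0$ and
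\begin{equation}
\label{mass}
\int_BS[u]\,dx\leq\int_Bf_\delta\,dx+\e|B| .
\end{equation}
\end{lemma}

\begin{proof}
The function $\underline u=(T+1)(|x|^2-R^2)$ is uniformly convex, and $\underline u\leq-T-1$ on the support of $f_\delta$. Thus $f_\delta\,\chi(\underline u+T)=0$, and $\underline u$ is a subsolution whenever $\e\leq\min_{\bar B}S[\underline u]$. Theorem \ref{thm-exist} provides $u$. Since $u$ has no interior maximum, $u\leq0$. Inequality \eqref{mass} follows from $\chi\leq1$.
\end{proof}

Note that the bound \eqref{mass} does not involve the depth $T$.

\section{Estimates for the solution of \eqref{pen}}
\label{sec4}
In this section $u$ is a solution given by Lemma \ref{lem-sol}.

\subsection{Estimate on $\Omega$}
\begin{lemma}
\label{lem-omega}
We have $u<-T$ on $\bar\Omega$.
\end{lemma}

\begin{proof}
Let $\tilde b=\delta-\sqrt{\delta^2-d^2}$ on $\{|d|\leq\delta\}$. Define a continuous function $b\geq0$ on $\{d\leq\delta\}$ by $b=0$ on $\Omega$ and $b=\tilde b$ on $N_\delta$. Let $x_0$ be a maximum point of $u-b$ on the compact set $\{d\leq\delta\}\subset B$.

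We have $d(x_0)\neq\delta$, because $b$ has infinite outward slope on $\{d=\delta\}$ while $u$ is smooth there. Also $x_0\notin\Omega$, because $u$ has no local maximum. Hence $0\leq d(x_0)<\delta$. Since $\tilde b\geq b$ with equality at $x_0$, the smooth function $u-\tilde b$ has a local maximum at $x_0$. At this point $Du=D\tilde b$ and $D^2u\leq D^2\tilde b$. By Lemma \ref{lem-alg}(2),
\[
\kappa[\tilde b]\in\Gamma_{k+1}\quad\text{and}\quad S[u]\leq S[\tilde b]\qquad\text{at }x_0 .
\]

For $\tilde b$, formula \eqref{radial} holds with $s=d/\delta$. So $\kappa[\tilde b]=(1/\delta,\,d\,\kappa^d/\delta)$, and Lemma \ref{lem-alg}(4) shows that $d>0$ and $\kappa^d\in\Gamma_k$ at $x_0$. Consequently $\s_k(\kappa^d)=\s_k^+(\kappa^d)$ there, and
\[
S[u](x_0)\leq S[\tilde b](x_0)\leq g_\delta(x_0)\leq f_\delta(x_0).
\]
If $u(x_0)\geq-T$, then \eqref{pen} would give $S[u](x_0)=f_\delta(x_0)+\e$, which is impossible. So $u(x_0)<-T$. For $x\in\bar\Omega$ we conclude that $u(x)\leq u(x_0)-b(x_0)<-T$.
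\end{proof}

\subsection{Homology of sublevel sets}
\begin{lemma}
\label{lem-morse}
Let $\ell$ be a convex function on $\R^{n+1}$, and let $V=\{x\in B:\ u+\ell<0\}$. Then $\rH_q(V)=0$ for all $q\geq p$.
\end{lemma}

\begin{proof}
Consider a $q$-cycle in $V$, where $q\geq p\geq1$, and let $Z$ be its compact support. Mollify $\ell$, and add a small positive constant and a small positive multiple of $(R^2-|x|^2)^{-1}$. This gives a smooth convex function $\tilde\ell$ on $B$ such that
\[
\inf_B(\tilde\ell-\ell)>0,\qquad \tilde\ell\to+\infty\ \text{ at }\partial B,\qquad u+\tilde\ell<0\ \text{ on }Z .
\]
After adding a small generic affine function to $\tilde\ell$, we may also assume that $\Phi=u+\tilde\ell$ is a Morse function with regular value $0$. Put $E=\{\Phi\leq0\}$, so that $Z\subset E\subset V$.

The function $\Phi$ is proper and bounded below on $B$. Since $D^2\Phi\geq D^2u$, its critical points have index at most $(n+1)-(k+1)=p$. By Morse theory \cite{Mil}, $B$ is obtained from $E$, up to homotopy, by attaching cells of dimension at most $p$. Therefore $H_{q+1}(B,E)=0$. As $B$ is contractible, $\rH_q(E)=0$. The given cycle thus bounds in $E$, and hence in $V$.
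\end{proof}

\subsection{Estimate on $\hO$}
The next lemma shows that a fixed fraction of the depth passes from $\Omega$ to the sets that it spans.

\begin{lemma}
\label{lem-hull}
For every compact set $Z\subset\hO$ there is a constant $\theta>0$, depending only on $Z$, $\Omega$, $k$ and $R$, such that $u<-\theta T$ on $Z$.
\end{lemma}

\begin{proof}
By compactness, it is enough to prove such an estimate on a fixed neighbourhood of each spanned set $D$. Let $L$ and $O'$ be as in Definition \ref{def1}, with $O'$ relatively compact in $\Omega$. Write points of $\R^{n+1}$ as $x=(x',y)\in L\times L^\perp$, where $\dim L^\perp=k+1$. Choose $\eta>0$ so small that
\[
O:=O'\times\{|y|<2\eta\}\subset\Omega,\qquad Q:=D\times\{|y|\leq\eta\}\subset B .
\]
Since $O$ deformation retracts onto $O'$, the map $\rH_{p-1}(O)\to\rH_{p-1}(\Omega)$ is zero.

Let $e_0,\dots,e_{k+1}\in L^\perp$ be the vertices of a regular simplex inscribed in the unit sphere. Then
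\begin{equation}
\label{simplex}
\sum_ie_i=0,\qquad\max_i\,\langle e_i,y\rangle\geq\frac{|y|}{k+1}.
\end{equation}
With $c=\eta/(2k+2)$, define the affine functions
\[
\ell_i(x)=\frac{c-\langle e_i,y\rangle}{c+2R},\qquad 0\leq i\leq k+1 .
\]
Since $L$ meets $B$, we have $|y|\leq2R$ and hence $\ell_i\leq1$ on $B$. Set
\[
V_i=\{x\in B:\ u+T\ell_i<0\},\qquad V_i'=O\cup\{x\in B:\ \ell_i<0\}.
\]

We check the hypotheses of Lemma \ref{lem-mv}. Lemma \ref{lem-omega} and the bound $\ell_i\leq1$ give $\Omega\subset V_i$. Together with $u\leq0$, this gives $V_i'\subset V_i$. For nonempty $I$,
\[
\bigcap_{i\in I}V_i=\Big\{x\in B:\ u+T\max_{i\in I}\ell_i<0\Big\},
\]
and by Lemma \ref{lem-morse} this set has no homology in degrees $q\geq p$. By \eqref{simplex} we have $\sum_i\ell_i>0$, so the $\ell_i$ are never all negative. Hence $\bigcap_iV_i'=O$. The inclusion of $O$ in $\bigcap_iV_i$ factors through $\Omega$, so it induces zero on $\rH_{p-1}$.

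Let $V=\bigcup_iV_i$ and $V'=\bigcup_iV_i'$. Lemma \ref{lem-mv}(2), with $j=k+1$, now shows that
\begin{equation}
\label{zero}
\rH_n(V')\longrightarrow\rH_n(V)\quad\text{is the zero map.}
\end{equation}

We claim that $Q\subset V$. First, $\partial Q\subset V'$. Indeed, $\partial D\times\{|y|\leq\eta\}$ lies in $O$, and \eqref{simplex} shows that some $\ell_i$ is negative at each point with $|y|=\eta$. Now suppose that $x_1\in Q\setminus V$. Take a fine cubical grid with $x_1$ in the interior of a cube, and form the sum of the positively oriented closed cubes that meet $Q$. The boundary of this chain is an $n$-cycle close to $\partial Q$, so it lies in $V'$. It has winding number one about $x_1$, so it does not bound in $\R^{n+1}\setminus\{x_1\}\supset V$. This contradicts \eqref{zero} and proves the claim.

If $|y|\leq c/2$, then every $\ell_i$ is at least $\theta:=c/(2c+4R)$. By the claim, $u<-\theta T$ on $D\times\{|y|\leq c/2\}$. The same inequality holds on $O$ by Lemma \ref{lem-omega}. The union of these two sets is a neighbourhood of $D$.
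\end{proof}

\section{Passage to the limit and inequalities}
\label{sec5}
We first prove the analogue of Theorem \ref{thm1} for graphs.

\begin{proposition}
\label{prop5}
If $v\in C^\infty(\bar B)$ and $\kappa[v]\in\bar\Gamma_{k+1}$ everywhere, then
\[
(k+1)\int_{\hO}S[v]\,dx\leq\I_k(\Omega).
\]
\end{proposition}

\begin{proof}
After subtracting a constant, we may assume that $-M\leq v\leq-1$ on $\bar B$. Fix a compact set $Z\subset\hO$, let $\theta$ be given by Lemma \ref{lem-hull}, and take $T=M/\theta$. For small $\delta$ and $\e$, let $u$ be the solution from Lemma \ref{lem-sol}.

By Sard's theorem, $u-v$ has a regular value $t\in(0,1)$ in $B$. Put $G=\{x\in B:\ u<v+t\}$. Since $u-v\geq1$ on $\partial B$, the set $G$ has smooth boundary and $\bar G\subset B$. By Lemma \ref{lem-hull}, $u<-M\leq v$ on $Z$, so $Z\subset G$. Using $S[v]\geq0$, Lemma \ref{lem-mono} for $u$ and $v+t$, and \eqref{mass}, we get
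\[
\int_ZS[v]\,dx\leq\int_GS[v]\,dx\leq\int_GS[u]\,dx\leq\int_Bf_\delta\,dx+\e|B| .
\]
Let $\e\to0$, then let $\delta\to0$ using \eqref{fdelta}, and finally let $Z$ exhaust $\hO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume first that $K$ is a convex body with smooth boundary. Let $E$ be a compact subset of $\partial K\cap\hO$. For small $\tau\in(0,1)$, the set
\[
E_\tau=\{x:\ 0<d_K(x)\leq\tau,\ \pi_K(x)\in E\}
\]
is contained in $\hO$. Choose a smooth convex function $g$ on $\R$ which vanishes on $(-\infty,\tau/2]$ and for which $s=g'/\sqrt{1+g'^2}$ satisfies $s(\tau)=1-\tau$. Then $v=g(d_K)$ is smooth and convex on $\R^{n+1}$.

The principal curvatures $\kappa_i$ of $\partial K$ are nonnegative, so for $t\geq0$
\[
\s_k(\kappa^t)\prod_{i=1}^n(1+t\kappa_i)
=\sum_{|I|=k}\ \prod_{i\in I}\kappa_i\prod_{i\notin I}(1+t\kappa_i)\geq\s_k(\kappa).
\]
We integrate \eqref{radial} along the normals of $\partial K$ and discard the nonnegative term containing $\s_{k+1}$. By Proposition \ref{prop5},
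\[
\I_k(\Omega)\geq(k+1)\int_{E_\tau}S[v]\,dx
\geq\int_E\s_k\,d\mu\int_0^\tau(k+1)s^ks'\,dt=(1-\tau)^{k+1}\,\C_k(K,E).
\]
Letting $\tau\to0$ and taking the supremum over $E$ gives \eqref{main} in this case.

For general $K$ we may assume that $K$ meets $B$. By locality we may replace $K$ with the compact set $K\cap\bar B$. Choose smooth convex bodies $K_j$ converging to $K$ in the Hausdorff metric. Since $\hO$ is open, weak convergence of the curvature measures gives
\[
\C_k(K,\hO)\leq\liminf_{j\to\infty}\C_k(K_j,\hO)\leq\I_k(\Omega).\qedhere
\]
\end{proof}

In the last two proofs we use the parallel domains $\Omega_r=\{d<r\}$. For small $r>0$ they contain $\bar\Omega$ and are diffeomorphic to $\Omega$. By the continuity of $\s_k^+$, we have $\I_k(\Omega_r)\to\I_k(\Omega)$ as $r\to0$.

\begin{proof}[Proof of Corollary \ref{cor1}]
Theorem \ref{thm1} gives $\A_k(K)=\C_k(K,\Omega_r)\leq\I_k(\Omega_r)$, and we let $r\to0$. If $K=\bar\Omega$, then $\s_k^+=\s_k$ on $\partial\Omega$ and equality holds.

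Suppose that $K\neq\bar\Omega$. There is a closed ball which contains $K$ but not $\bar\Omega$. A point $x_0\in\bar\Omega$ farthest from its centre belongs to $\partial\Omega\setminus K$, and all principal curvatures of $\partial\Omega$ are positive near $x_0$. Move $\partial\Omega$ inward with a smooth normal speed $\varphi\geq0$, $\varphi\not\equiv0$, supported close to $x_0$. For small $t>0$ the new domains $\Omega(t)$ satisfy $K\subset\overline{\Omega(t)}$, and their principal curvatures stay positive on the part that moves. By the first variation formula \cite{Rei2},
\[
\frac d{dt}\Big|_{t=0}\I_k(\Omega(t))=-(k+1)\int_{\partial\Omega}\s_{k+1}\,\varphi\,d\mu<0 .
\]
Hence $\A_k(K)\leq\I_k(\Omega(t))<\I_k(\Omega)$ for small $t>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $D$ be a compact subset of a $p$-dimensional affine subspace $L$, with $\partial D\subset\bar\Omega$. Since $\rH_{p-1}(\Omega_r)=0$, the domain $\Omega_r$ spans $D$: take $O'=L\cap\Omega_r$. Part (1) follows from Theorem \ref{thm1} for $\Omega_r$ and $K=L$, together with \eqref{flat}, on letting $r\to0$.

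In part (2), $\Omega_r$ spans every $p$-dimensional face of $K$ for the same reason. These faces carry $\C_k(K,\cdot)$, so $\A_k(K)\leq\I_k(\Omega_r)$, and again we let $r\to0$. Part (3) follows from (2) by approximating the convex hull of $\bar\Omega$ with polytopes whose vertices lie in $\bar\Omega$.

To see that the constants are optimal, let $\Omega$ run through smooth convex domains decreasing to a convex $p$-dimensional set $D$ in (1), or to $K$ in (2). In (3), every convex domain gives equality.

Finally, let $D$ be a $p$-dimensional ball and let $\Omega$ be the $r$-neighbourhood of $\partial D$. Then $\partial\Omega$ has area $O(r^{k+1})$ and $|\s_k|=O(r^{-k})$, so $\I_k(\Omega)\to0$ as $r\to0$. Thus (1) fails without the homological hypothesis, and for $p=1$ so does (3). For (2), let $K$ be a fixed $p$-dimensional simplex, and let $\Omega$ be a smoothed $r$-neighbourhood of its relative boundary. The smoothing can be done at scale $r$, so that the principal curvatures are $O(r^{-1})$ and the area is $O(r^{k+1})$. Again $\I_k(\Omega)\to0$, while $\A_k(K)>0$.
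\end{proof}

\end{document}
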